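\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\bg}{\mathbf g}
\newcommand{\tD}{\tilde D}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}

\title{Numerical Calabi--Yau models of conic bundles over the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a very general complex hypersurface of bidegree $(k,2)$ in $\PP^2\times\PP^2$ is birational to a normal projective variety with pseudo-effective anticanonical class if and only if $k\le 3$. We also prove that a conic bundle over $\PP^2$ has no such model if its branch curve is very general of degree at least $12$.
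\end{abstract}

A rationally connected variety need not have a birational model that is Fano \cite{Sar81}, or even log Fano \cite{Kry18}. One can ask for much less: a normal projective model with pseudo-effective anticanonical class. Such models underlie the \emph{numerical Calabi--Yau pairs} of Koll\'ar \cite{Kol17}; see Definition~\ref{defs}. The main theorem of \cite{Kol17} asserts that a general hypersurface $X_{k,2}\subset\PP^2\times\PP^2$ of bidegree $(k,2)$ has no such model for $k\ge7$. The same is asserted for general conic bundles over $\PP^2$ with branch curve of degree $\ge19$.

For $k\le3$ the anticanonical class of $X_{k,2}$ is effective. We show that these are the only cases with such a model. We work over $\CC$ throughout.

\begin{thm}\label{main}
A very general $X_{k,2}\subset \PP^2\times\PP^2$ is birational to a numerical Calabi--Yau pair if and only if $k\le 3$.
\end{thm}

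\begin{thm}\label{main2}
A minimal conic bundle over $\PP^2$ whose branch curve is very general of degree $\ge12$ is not birational to a numerical Calabi--Yau pair.
\end{thm}

Theorem~\ref{main} is optimal. We do not know the optimal bound in Theorem~\ref{main2}; in particular, degrees $9$, $10$ and $11$ remain open. Both theorems follow from the next two.

\begin{thm}\label{crit}
Let $X\to\PP^2$ be a minimal conic bundle with smooth branch curve $B$ of degree $d\ge12$.
\begin{enumerate}
\item If $-K_X$ is pseudo-effective, then $|-K_X|\ne\emptyset$.
\item Assume that every line meets $B$ in at least $d-2$ distinct points. If $X$ is birational to a numerical Calabi--Yau pair, then $X$ has a double section of Kodaira dimension $\le0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{double}
Let $X$ be as in Theorem~\ref{main} with $k\ge4$, or as in Theorem~\ref{main2}. Then every double section of $X$ has Kodaira dimension $\ge1$.
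\end{thm}

For $d\ge19$, part (1) of Theorem~\ref{crit} follows from the method of \cite[Lemma 9]{Kol17}. Massarenti and Mella \cite{MM24} showed, for general conic bundles, that $-K_X$ itself is not pseudo-effective if $d\ge13$ and has no effective multiple if $d=12$. Diller, Ji and Riedl \cite{DJR26} recently excluded \emph{rational} double sections when $B$ is very general of degree $\ge18$. Theorem~\ref{double} strengthens their result, and its proof builds on theirs.

Theorem~\ref{double} is needed even for $d\ge19$. According to \cite[Theorem 13]{Kol17}, a numerical Calabi--Yau model forces a double section with branch curve of degree $\le6$. The proof uses \cite[Complement 28]{Kol17} to keep the base $\PP^2$ fixed. But the base can change by a Cremona transformation, and Example~\ref{cremona} shows that the criterion then fails. We use neither of these two statements. This is the reason for ``very general'' above, and we do not know whether ``general'' suffices. It does suffice for models over the given base; see Corollary~\ref{open}.

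\begin{exmp}\label{cremona}
Let $f_6$ be a general sextic form and set $f=f_6(x_1x_2,x_0x_2,x_0x_1)$. Set $g=a^2+fb$, where $a,b$ are general forms of degrees $10$ and $8$. By Bertini, $B=(g=0)$ is a smooth curve of degree $20$. The conic $x^2=fy^2+gz^2$ is ramified at most along $B$, with residue $f|_B$.

Let $f_0\neq0$ be a form of even degree $\le6$. If $ff_0$ were a square on $B$, it would be a square in the polynomial ring, since its degree is less than $20$. This is impossible. So the residue is nontrivial, and the conic is the generic fiber of a minimal conic bundle $X\to\PP^2$ with branch curve $B$ \cite[Proposition 3.10]{Pro18}. For the same reason, $X$ has no double section with branch curve of degree $\le6$.

The standard quadratic transformation turns the conic into $x^2=f_6y^2+g'z^2$, with $\deg g'=40$. This equation defines a normal hypersurface $Y$ in the $\PP^2$-bundle over $\PP^2$ on which $x,y,z$ have weights $20,17,0$. By adjunction, $-K_Y\sim(z=0)$. So $X$ is birational to a numerical Calabi--Yau pair.
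\end{exmp}

\begin{defn}\label{defs}
A Weil $\RR$-divisor $\Delta$ on a normal projective variety $Y$ is \emph{pseudo-effective} if $\Delta+A$ is $\RR$-linearly equivalent to an effective divisor for every ample $\RR$-divisor $A$. We call $(Y,\Delta)$ a \emph{numerical Calabi--Yau pair} if moreover $K_Y+\Delta$ is $\RR$-Cartier and numerically trivial. There is no condition on the singularities. Such a $\Delta$ exists exactly when $-K_Y$ is pseudo-effective.

We write $H$ for a line in $\PP^2$ and for all of its pull-backs. A \emph{minimal conic bundle} is a flat morphism $\pi:X\to\PP^2$ with conics as fibers, such that $X$ is smooth and projective and $\operatorname{Pic}X=\mathbb ZK_X\oplus\mathbb ZH$. Its \emph{branch curve} $B$ parametrizes the singular fibers. We always assume that $B$ is smooth, and set $d=\deg B$. By Bertini and Lefschetz, a general $X_{k,2}$ is an example with $d=3k$.

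The components of the singular fibers define a nontrivial \'etale double cover $\tilde B\to B$, hence a line bundle $\eta$ of order $2$. The generic fiber has a Brauer class $\alpha$ over $\KK=\CC(\PP^2)$. It is ramified only along $B$, with residue $\CC(\tilde B)/\CC(B)$.

A \emph{multisection} is a prime divisor $D$ that dominates the base. Equivalently, it is a closed point of the generic conic. Its degree is an even number $2m$, and $\alpha$ splits over $\CC(D)$. If $m=1$, we call $D$ a \emph{double section}. We write $\tD$ for a smooth projective model of $D$ on which the maps under discussion are morphisms. The Kodaira dimension of $D$ is that of $\tD$.
\end{defn}

\begin{say}[Outline of the proofs]
By Sarkisov's theorem, it is enough to study Mori conic bundles $Y\to Z$ with the same generic fiber as $X$. Suppose first that no curve of $\PP^2$ is contracted on $Z$. Then we may take $Z=\PP^2$. Restriction to a line, as in \cite{Kol17}, is inconclusive for $d=12$. We intersect instead with a nef class obtained from the Castelnuovo--Mumford regularity of $\pi_*\OO(-K_Y)$.

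If some curve of $\PP^2$ is contracted on $Z$, then the branch curve on $Z$ is so large that only multisections of degree $2$ and $4$ matter. Those of degree $4$ are handled by the classification of surfaces. For those of degree $2$, we compare the canonical resolution of the double plane with a refinement of Chen's hyperbolicity inequality.
\end{say}

\subsection*{Multisections}

\begin{say}\label{setup}
Let $\pi:Y\to Z$ be a Mori fiber space over a surface. Thus $Y$ is projective, terminal and $\mathbb Q$-factorial, $-K_Y$ is $\pi$-ample and $\rho(Y/Z)=1$. Assume that the generic fiber has no rational point. Away from finitely many points of $Z$, both $Y$ and $Z$ are smooth and $\pi$ is a conic bundle. Its branch curve $B_Y$ is reduced, and is the ramification curve of the Brauer class of the generic fiber; see \cite{Pro18}.

Let $A\subset Z$ be a general member of a very ample linear system. Let $S=\pi^{-1}(A)$, let $F$ be a fiber, and set $N_S=-K_Y|_S\equiv-K_{S/A}-(K_Z\cdot A)F$. Since $K_{S/A}^2=-B_Y\cdot A$, we have
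\[
N_S\cdot F=2,\qquad N_S^2=-(4K_Z+B_Y)\cdot A .
\]
Since $\rho(Y/Z)=1$, a multisection $D$ of degree $2m$ satisfies $D|_S\equiv m(N_S+eF)$ for a rational number $e=e(D)$.
\end{say}

\begin{lem}\label{adj}
If there is an $\epsilon>0$ such that $e(D)\ge\epsilon$ for every multisection $D$, then $-K_Y$ is not pseudo-effective. Moreover, every multisection satisfies
\begin{equation}\label{adj.1}
(4m-2)\,e\ \ge\ (m-1)(4K_Z+B_Y)\cdot A+\tfrac1m K_{\tD}\cdot A .
\end{equation}
\end{lem}

\begin{proof}
A vertical prime divisor restricts to a nonnegative multiple of $F$. So, under the hypothesis, every effective class restricts into the closed cone spanned by $N_S+\epsilon F$ and $F$. This cone does not contain $N_S$.

A general member of $|A|$ on $\tD$ is the normalization of $D\cap S$. Comparing its genus with the arithmetic genus of $D\cap S$ gives
\[
K_{\tD}\cdot A\le (K_Y+D)\cdot D\cdot S=m\bigl((m-1)N_S^2+(4m-2)e\bigr).\qedhere
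\]
\end{proof}

\begin{lem}\label{K2H}
Let $\tD\to\PP^2$ be a generically finite morphism of degree $2m$ from a smooth projective surface. Then $K_{\tD}\cdot H\ge-2-2m$ and $|K_{\tD}+2H|\neq\emptyset$.
\end{lem}

\begin{proof}
A general $C\in|H|$ is smooth and irreducible, which gives the inequality. Since $H^1(K_{\tD}+H)=0$, the sections of $K_C+H|_C$ lift to $K_{\tD}+2H$. There are $g(C)-1+2m>0$ independent such sections.
\end{proof}

\subsection*{Anticanonical divisors over the plane}

\begin{say}\label{bundle}
Let $\pi:X\to\PP^2$ be a minimal conic bundle. Set $N=-K_X$, $\EE=\pi_*\OO_X(N)$ and $u=-\chi(\EE)$. Then $X\subset\PP(\EE)$ is defined by a quadratic form $q$, and $B=(\det q=0)$. Together with adjunction, this gives
\[
\deg\EE=9-d,\qquad q\in H^0\bigl((\Sym^2\EE)(d-6)\bigr).
\]
Riemann--Roch on $X$ says that $\chi(N)=\frac12N^3+3$. Hence
\[
H^3=0,\qquad NH^2=2,\qquad N^2H=12-d,\qquad N^3=-6-2u .
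\]
Since $\pi$ has no rational section,
\begin{equation}\label{aniso}
0\ne q(\phi)\in H^0\bigl(\OO(2j+d-6)\bigr)\quad\text{for every nonzero }\phi:\EE\to\OO(j).
\end{equation}
\end{say}

\begin{lem}\label{nef}
Assume that $H^0(\EE)=0$ and $d\in\{12,13\}$. Then $u\ge-1$, and $N+cH$ is nef for $c=u+2$ if $d=12$, and for $c=u+4$ if $d=13$.
\end{lem}

\begin{proof}
We use two standard facts about a vector bundle $\FF$ on $\PP^2$ whose splitting type on a general line $\ell$ is $a_1\ge a_2\ge\cdots$.
\begin{itemize}
\item If $a_i-a_{i+1}\ge2$, then $\FF$ has a saturated subsheaf of splitting type $(a_1,\dots,a_i)$ \cite[Theorem II.2.1.4]{OSS80}.
\item If all $a_i\ge-r$, then $H^2(\FF(j))=0$ for $j\ge r-2$. The numbers $h^1(\FF(j))$ are nonincreasing for $j\ge r-2$, and from $j=r-1$ on they strictly decrease until they vanish. Hence $\FF(r+h)$ is globally generated whenever $h\ge h^1(\FF(r-1))$ \cite[Lecture 14]{Mum66}.
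\end{itemize}
Take $\FF=\EE$, so that $a_1+a_2+a_3\in\{-3,-4\}$. If $a_1-a_2\ge2$, then $a_1\ge0$ and $\OO(a_1)\subset\EE$, which contradicts $H^0(\EE)=0$. If $a_2-a_3\ge2$, there is a nonzero map $\phi:\EE\to\OO(a_3)$, so $a_3\ge-3$ by \eqref{aniso}. Three cases remain.

\emph{All $a_i\ge-2$.} Then $H^2(\EE)=0$, so $u=h^1(\EE)\ge0$ and $\EE(u+2)$ is globally generated.

\emph{$d=12$ and the type is $(0,0,-3)$.} Here $q(\phi)$ is a nonzero constant. So $\phi$ is surjective, and the corresponding section of $\PP(\EE)$ is disjoint from $X$. Therefore $\EE'=\ker\phi$ generates $\OO_X(N)$ over $\PP^2$. The bundle $\EE'$ has type $(0,0)$ and no sections, so $h^1(\EE')=-\chi(\EE')=u+1$. Taking $r=1$ shows that $\EE'(u+2)$ is globally generated.

\emph{$d=13$ and the type is $(0,-1,-3)$.} Restriction to $\ell$ gives $h^0(\EE(1))\le3$ and $\chi(\EE(1))=2-u$. Since $H^2(\EE(1))=0$, we get $h^1(\EE(1))\le u+1$. Taking $r=3$ shows that $\EE(u+4)$ is globally generated.
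\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}(1)]
Assume that $|N|=\emptyset$. We apply Lemma~\ref{adj} with $A=H$. Let $D\sim mN+meH$ be a multisection, so $me$ is an integer. We need a positive lower bound on $e$ that is independent of $D$. If $m=1$, then $e\ge1$ by assumption.

Let $m=2$ and suppose that $e\le0$. Then $D$ is the horizontal part of a member of $|2N|$. The sequence
\[
0\to\OO(6-d)\to\Sym^2\EE\to\pi_*\OO_X(2N)\to0
\]
shows that this member is cut out by some $q'\in H^0(\Sym^2\EE)$. Since $\deg\EE<0$, we have $\det q'=0$. As $D$ is irreducible of degree $4$, the form $q'$ defines a pair of conjugate lines over $\KK$.

Thus $q'\in H^0(\Sym^2\EE')$ for a saturated subsheaf $\EE'\subset\EE$ of rank $2$. The discriminant of $q'$ is a section of $(\det\EE')^2$ that is not a square, so $j:=\deg\EE'\ge1$. We obtain a nonzero map $\EE\to\OO(9-d-j)$. By \eqref{aniso} this gives $12-d-2j\ge0$, which is absurd. Hence $e\ge\frac12$.

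Let $m\ge3$. By Lemma~\ref{K2H} and \eqref{adj.1},
\[
(4m-2)e\ge(m-1)(d-12)-2-\tfrac2m .
\]
This gives $e\ge\frac1{28}$, except when $d=12$ or $(d,m)=(13,3)$. For these cases set $e'=\frac{me+2}{m-1}$, so that $K_X+D+2H\equiv(m-1)(N+e'H)$. By Lemma~\ref{K2H} and adjunction, $K_X+D+2H$ is effective on the normalization of $D$. With $c$ as in Lemma~\ref{nef}, it follows that
\[
\Psi:=(N+eH)(N+e'H)(N+cH)\ \ge\ 0 .
\]

If $(d,m)=(13,3)$, then $10e\ge-\frac23$, hence $e\ge0$. For $e=0$ we have $e'=1$ and $\Psi=c-7-2u=-3-u<0$. So $e\ge\frac13$.

If $d=12$, then
\[
\Psi=-6-2u+2c(e+e')+2ee',\qquad c=u+2\ge1 .
\]
The inequality $(2m-1)e\ge-1-\frac1m$ implies that $e+e'>0$. So if $e\le0$, then $0<e'\le1$ and $\Psi\le-6-2u+2c=-2$, a contradiction. If $e>0$, then $e'\le1+\frac32e$ and
\[
0\le\Psi\le-2+(5c+2)e+3e^2 .
\]
This bounds $e$ away from $0$, independently of $D$.
\end{proof}

\subsection*{Curves meeting the branch curve}

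Let $S_k$ be the space of ternary forms of degree $k$. We treat two families of plane curves $B=(\Phi=0)$, both parametrized by $\bg\in S_k^r$:
\begin{enumerate}
\item[(a)] $r=1$, $\Phi=\bg$ and $d=k$;
\item[(b)] $r=6$, $\bg$ is a symmetric $3\times3$ matrix, $\Phi=\det\bg$ and $d=3k$.
\end{enumerate}
Family (b) consists of the branch curves of the $X_{k,2}$. Let $U\subset S_k^r$ be the open set where $B$ is smooth. The group $G=\mathrm{GL}_3\times G'$ acts on $U$. The first factor changes coordinates on $\PP^2$. The second is $\CC^*$ acting by scalars in (a), and $\mathrm{GL}_3$ acting by congruence in (b). If $x\notin B$, then the $G'$-orbit of $\bg(x)$ is open in $\CC^r$.

In case (a), the first inequality below is due to Chen \cite[Theorem 1.7]{Che04}. The proof follows the vector field method of Voisin \cite{Voi96}, in the logarithmic form of \cite{PR07,CRY22}. We need it in case (b) too, and with an extra term at one point.

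\begin{lem}\label{hyp}
Let $\bg\in U$ be very general and $p\in B$. Let $\nu:C\to\PP^2$ be the normalization of an irreducible curve other than $B$. Set $i=\#\nu^{-1}(B)$ and $i_p=\#\nu^{-1}(p)$. Then
\[
2g(C)-2+i\ge(d-4)\deg C .
\]
In particular, every line meets $B$ in at least $d-2$ points. If $\deg C\ge2$, then
\[
2g(C)-2+i\ge(d-4)\deg C+\max\{1,i_p\}.
\]
\end{lem}

\begin{proof}
The triples $(\bg,\nu,p)$ form countably many families on which $\deg C$, $g(C)$, $i$ and $i_p$ are constant. So we may assume that our triple is a general member of such a family, with base $T$ dominating $U$. Replacing $T$ by $G\times T$, we may assume that $G$ acts on the family.

Let $f:\mathcal C\to\mathcal P=\PP^2\times T$ be the family of maps and let $\mathcal B\subset\mathcal P$ be the family of curves $B$. Near our point $t\in T$, the maps $T\to U$ and $\mathcal C\to T$ are smooth, and $\mathcal S=f^{-1}(\mathcal B)_{\rm red}$ is \'etale over $T$. The points of $\nu^{-1}(p)$ trace out local branches of $\mathcal S$.

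Restrict the logarithmic differential
\[
df:T_{\mathcal C}(-\log\mathcal S)\to f^*T_{\mathcal P}(-\log\mathcal B)
\]
to the fiber $C$. Its cokernel equals that of $T_C(-\log\mathcal S_t)\to\nu^*T_{\PP^2}(-\log B)$. Let $L$ be this cokernel modulo torsion. It is a line bundle, and
\[
\deg L(H)\le2g(C)-2+i-(d-4)\deg C .
\]

Let $V$ be the tangent space of $T$ at $t$. It surjects onto $S_k^r$. On $\PP^2$, set
\[
M=\ker\bigl(V\otimes\OO\to\OO(k)^r\bigr).
\]
Local sections of $M$ are vector fields on $\mathcal P$ along $\PP^2\times\{t\}$ that annihilate $\Phi$. So there is a map $\nu^*M\to L$.

This map is nonzero. Indeed, let $x$ be a general point of $\nu(C)$, and let $\Theta\subset T_x\PP^2\oplus V$ be the tangent hyperplane of $f(\mathcal C)$. It contains the vectors coming from $G$. Those from $G'$ lie in $V$ and span $V/M_x=\CC^r$. Those from the first factor project onto $T_x\PP^2$. So if $M_x\subset\Theta$, then $\Theta$ is the whole space, which is absurd.

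The bundle $M$ is a direct sum of copies of $\OO$ and of $M_k=\ker(S_k\otimes\OO\to\OO(k))$. Both are generated by images of $M_1=\Omega_{\PP^2}(1)$. For $\OO$ use the projections $M_1\subset\OO^3\to\OO$, and for $M_k$ multiply by forms of degree $k-1$. Hence there is a map $\Omega_{\PP^2}(1)\to M$ that induces a nonzero map to $L$.

Let $W\subset H^0(L(H))$ be the image of $H^0(M(1))$. The bundle $\Omega_{\PP^2}(2)$ is generated by its three-dimensional space of sections, and any two independent sections generate it off a line. So $W\ne0$, and $\dim W\ge2$ if $\deg C\ge2$. This proves everything except the term $i_p$.

For that term, view $p$ as a map $T\to\PP^2$. A section $\sigma$ of $M(1)$ has a value $w\in V$ at $p$. Since $w$ annihilates $\Phi$ at $p$, the vector $dp(w)$ is tangent to $B$. So $dp(w)=0$ is a single linear condition on $\sigma$. We claim that it makes the image of $\sigma$ vanish at every $z\in\nu^{-1}(p)$.

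Lift $w$ to a tangent vector of $\mathcal S$ at $z$, and then to the fiber of $T_{\mathcal C}(-\log\mathcal S)$ at $z$. Its image under $df$ agrees with $\sigma(p)$ as an ordinary tangent vector, since both equal $(0,w)$. So they differ by a multiple of the logarithmic vector $\Phi\,\partial_\Phi$. If $\zeta$ is a local equation of $\mathcal S$, then $df$ sends $\zeta\partial_\zeta$ to a nonzero multiple of $\Phi\,\partial_\Phi$ at $z$. Thus $\sigma(p)$ lies in the image of $df$ at $z$, which proves the claim.

If $\dim W\ge2$, some nonzero element of $W$ therefore vanishes on $\nu^{-1}(p)$. Hence $\deg L(H)\ge i_p$.
\end{proof}

\subsection*{Double sections}

A double section $D$ has function field $\KK(\sqrt f)$, where $f$ is a reduced form of even degree $2a$. Let $\Gamma=(f=0)$ be its branch curve, and suppose that $B\not\subset\Gamma$. Since $\alpha$ splits over $\CC(D)$, the residue of $\alpha$ is the class of $f|_B$. That is, $f|_B$ is the square of a nonzero section of $\eta(a)$; compare \cite[Proposition 18]{Kol17}.

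\begin{lem}\label{small}
Assume that $d\ge12$ and $B\not\subset\Gamma$. If $B$ is general in family (a), then $a\ge5$. If $X=X_{k,2}$, then $a\ge k$. If moreover $a=k=4$ and $X$ is general, then $\Gamma$ has no point of multiplicity $\ge3$.
\end{lem}

\begin{proof}
We use the following results of \cite[\S4]{Bea00} on a general plane curve $B$ of degree $d$ and any line bundle $\eta$ of order $2$ on it. If $d$ is odd, the theta characteristic $\eta(\frac{d-3}2)$ has $h^0\le1$. If $d=2n$, there is a resolution
\[
0\to\OO(-n-1)^n\to\OO(-n+1)^n\to\eta\to0 .
\]
In both cases $H^0(\eta(4))=0$ for $d\ge12$.

Now let $X=X_{k,2}$. For $0\neq v\in\CC^3$, the divisor $(v\cdot y=0)$ is a double section with discriminant $-\adj(\bg)(v,v)$. The cokernel of $\bg:\OO(-k)^3\to\OO^3$ is a line bundle on $B$. Its square is $\OO_B(2k)$, and its section $v$ has square $\adj(\bg)(v,v)|_B$. So this cokernel is $\eta(k)$. It follows that $H^0(\eta(k-1))=0$ and $H^0(\eta(k))=\CC^3$. Hence $a\ge k$. If $a=k$, then $f=\adj(\bg)(v,v)$ for some $v$, because $2k<d$.

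Fix $v$ and $x\in\PP^2$. In a suitable basis $f=g_{00}g_{11}-g_{01}^2$, and the $2$-jets of the three entries at $x$ are arbitrary. We count the conditions for $f$ to vanish to order $3$ at $x$.
\begin{itemize}
\item If the $2\times2$ matrix is nonzero at $x$, we may assume that $g_{00}(x)\neq0$. Then the $2$-jet of $g_{11}$ is determined, which is $6$ conditions.
\item If the matrix vanishes at $x$, this is $3$ conditions. Its linear part must then be a linear form times a matrix of rank $\le1$, which is $3$ more.
\end{itemize}
The pair $([v],x)$ has only $4$ parameters, so a general $\bg$ admits no such pair.
\end{proof}

The idea of playing Chen's inequality against the canonical resolution of a double plane comes from \cite{DJR26}.

\begin{say}[Proof of Theorem~\ref{double}]
Let $Z\to\PP^2$ be the canonical resolution of the double plane \cite[III.7]{BHPV04}. It is obtained by repeatedly blowing up a singular point $p_j$ of the current branch curve, of multiplicity $\mu_j$. The exceptional curve joins the branch curve exactly when $\mu_j$ is odd. Let $E_j$ be its total transform on $Z$, and set $b_j=\lfloor\mu_j/2\rfloor\ge1$. The final branch curve $\Gamma_Z$ is smooth, and
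\[
\Gamma_Z\sim2\Lambda,\qquad \Lambda=aH-\textstyle\sum b_jE_j .
\]
The double cover $\tD$ of $Z$ is smooth, and $K_{\tD}$ is the pull-back of $K_Z+\Lambda$. Moreover
\[
\chi:=\chi(\OO_{\tD})=2+\tfrac12\Lambda(\Lambda+K_Z).
\]

Let $B_Z$ be the strict transform of $B$. If $B\subset\Gamma$, then $2K_Z+\Gamma_Z\ge2K_Z+B_Z$. Since $B$ is smooth, the latter is $(d-6)H$ plus an effective divisor. So $D$ is of general type.

From now on let $B\not\subset\Gamma$. We prove that $\chi\ge3$. This implies $p_g(\tD)\ge2$, hence the theorem. Suppose that $\chi\le2$. Set $s=a-3$ and $x_j=b_j-1\ge0$. The formula for $\chi$ becomes
\begin{equation}\label{chi}
\textstyle\sum x_j(x_j+1)=s(s+3)+2(2-\chi).
\end{equation}
If $\Gamma$ has only double points, then all $x_j$ vanish. So Lemma~\ref{small} and \eqref{chi} show that $s\ge2$.

\medskip
\emph{Step 1: the genus of $\Gamma$.}
Each odd $\mu_j$ contributes one exceptional rational component of $\Gamma_Z$. Summing over the components $C$ of $\Gamma$, we get
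\[
\textstyle\sum_C(2g(C)-2)=\Gamma_Z(\Gamma_Z+K_Z)+2\#\{\mu_j\text{ odd}\}
=8\chi-16+6a-2\sum x_j-2\#\{\mu_j\text{ even}\}.
\]
Blowing up a point of odd multiplicity always leaves a singular point. So over each singular point of $\Gamma$ there is an even $\mu_j$, and
\begin{equation}\label{genus}
\textstyle\sum_C(2g(C)-2)\le8\chi-16+6a-2\sum x_j-2\#\Sing\Gamma .
\end{equation}

\emph{Step 2: the branches of $\Gamma$ along $B$.}
Since $\tilde B\to B$ is \'etale, all local intersection numbers of $\Gamma_Z$ and $B_Z$ are even. Let $I=B\cap\Sing\Gamma$. Each $z\in I$ is one of the $p_j$, and we write $\mu_z,b_z,x_z$ for its invariants. Let $\beta_z$ be the sum of the $b_j$ over those $p_j$ that lie on the strict transform of $B$ and over $z$, including $z$ itself. Then
\[
\Lambda\cdot B_Z=da-\textstyle\sum_{z\in I}\beta_z .
\]
This number bounds the number of smooth points of $\Gamma$ on $B$.

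If $\mu_z$ is odd, the point where $B$ meets the first exceptional curve over $z$ must be blown up as well. Otherwise $\Gamma_Z$ and $B_Z$ would meet transversally there. So in all cases $\beta_z\ge\mu_z-b_z\ge x_z+1$. The number $i_z$ of branches of $\Gamma$ at $z$ is at most $\mu_z$, hence $i_z-\beta_z\le x_z+1$.

Assume for now that $I\neq\emptyset$. Choose $p\in I$ for which $y:=x_p$ is maximal, and set
\[
\sigma_1=\textstyle\sum_{z\in I}x_z,\qquad\sigma_2=\sum_jx_j-\sigma_1 .
\]
Let $i$ be the number of branches of $\Gamma$ at points of $B$. Then
\begin{equation}\label{branches}
i-i_p\le da+\textstyle\sum_{z\in I\setminus\{p\}}(x_z+1)-(x_p+1)=da+\sigma_1+|I|-2y-2 .
\end{equation}

\emph{Step 3: the main inequality.}
Let $l$ be the number of components of $\Gamma$ that are lines through $p$. Summing Lemma~\ref{hyp} over the components of $\Gamma$ gives
\[
\textstyle\sum_C(2g(C)-2)+i-i_p+l\ge2a(d-4).
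\]
Insert \eqref{genus} and \eqref{branches}, and use $\#\Sing\Gamma\ge|I|$ and $(14-d)a\le2s+6$. With $w=|I|-l$, we obtain
\begin{equation}\label{key}
\sigma_1+2\sigma_2+2y+w\le2s+4-8(2-\chi).
\end{equation}

A line meets $B$ in at least $d-2$ points, so it is transversal to $B$ at $d-4\ge8$ or more points. If the line is a component of $\Gamma$, these points belong to $I$, by the evenness noted in Step 2. Thus $|I|\ge1+7l$. In particular $w\ge1$, and $w\ge3$ if $|I|\ge3$.

Suppose instead that $I=\emptyset$. Then $i\le da$ and no component of $\Gamma$ is a line. By \eqref{chi}, $\Gamma$ is singular. Using the term $1$ in Lemma~\ref{hyp}, we get \eqref{key} again, now with $\sigma_1=y=0$, $\sigma_2=\sum x_j$ and $w=1$.

\medskip
\emph{Step 4: conclusion.}
Set $\sigma=\sigma_1+\sigma_2=\sum x_j$. By \eqref{chi} we have $\sigma(\sigma+1)>s(s+1)$, so $\sigma\ge s+1$.

Suppose that $\sigma_1\le2y$. Then the left side of \eqref{key} is at least $2\sigma+1$. This forces $\chi=2$ and $\sigma=s+1$. If only one $x_j$ is nonzero, then $\sum x_j(x_j+1)=s(s+3)+2$. Otherwise $\sum x_j(x_j+1)\le s(s+1)+2<s(s+3)$. Both contradict \eqref{chi}.

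Suppose that $\sigma_1>2y$. Then $|I|\ge3$, so \eqref{key} gives
\[
\sigma_1+2(y+1)\le2(s-\sigma_2)+3 .
\]
In particular $\sigma_2\le s$. By \eqref{chi} and the inequality of arithmetic and geometric means,
\[
s(s+3)\le(y+1)\sigma_1+\sigma_2(\sigma_2+1)\le\tfrac18(2s-2\sigma_2+3)^2+\sigma_2(\sigma_2+1).
\]
The right side is convex in $\sigma_2$. Its values at $\sigma_2=0$ and $\sigma_2=s$ are $\frac18(2s+3)^2$ and $s^2+s+\frac98$. Both are less than $s(s+3)$, a contradiction.\qed
\end{say}

\subsection*{Birational models and changes of the base}

The first reduction is the one in \cite[Claim 6.1]{Kol17}.

\begin{lem}\label{mmp}
Let $Y_0$ be a uniruled normal projective threefold with $-K_{Y_0}$ pseudo-effective. Then $Y_0$ is birational to a Mori fiber space $Y\to Z$ with $-K_Y$ pseudo-effective. If $Y_0$ has a morphism to $\PP^2$ whose generic fiber is a conic, this can be done over $\PP^2$.
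\end{lem}

\begin{proof}
Let $\tau:Y_1\to Y_0$ be a $\mathbb Q$-factorial terminal modification, so that $K_{Y_1}$ is $\tau$-nef. For $A$ ample, write $-K_{Y_0}+A\sim_\RR\Delta\ge0$ and $K_{Y_1}+\Delta_1=\tau^*(K_{Y_0}+\Delta)$. The negativity lemma \cite[3.39]{KM98} gives $\Delta_1\ge0$. Hence $-K_{Y_1}$ is pseudo-effective. This property is preserved by the minimal model program, whether absolute or over $\PP^2$.
\end{proof}

We use Sarkisov's theorem in the following form; see \cite{Sar81} and \cite[Theorem 4.2]{Cor00}.

\begin{thm}\label{sark}
Let $X\to\PP^2$ be a minimal conic bundle with $d\ge12$, and let $Y\to Z$ be a Mori fiber space birational to $X$. Then there is a birational map $\PP^2\dashrightarrow Z$ under which the two generic fibers are isomorphic.
\end{thm}

\begin{lem}\label{same}
In the situation of Theorem~\ref{sark}, assume that $-K_Y$ is pseudo-effective and that $\PP^2\dashrightarrow Z$ contracts no curve. Then $X$ has a double section with branch curve of degree $\le6$. In particular, this double section has Kodaira dimension $\le0$.
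\end{lem}

\begin{proof}
Over the complement of a finite subset of $\PP^2$, the variety $Y$ is a smooth conic bundle with branch curve $B$. Since $B$ is smooth, it extends to a minimal conic bundle $X'\to\PP^2$ \cite[Paragraph 25]{Kol17}. The map $Y\dashrightarrow X'$ extracts no divisor, so $-K_{X'}$ is pseudo-effective.

By Theorem~\ref{crit}(1), $|-K_{X'}|$ has a member. Its horizontal part is a double section $D$ with $e(D)\le0$. Now \eqref{adj.1} gives $2(a-3)=K_{\tD}\cdot H\le0$.
\end{proof}

Lemmas~\ref{small}, \ref{mmp} and \ref{same} give the following Zariski open statement.

\begin{cor}\label{open}
Let $X$ be any $X_{k,2}$ with $k\ge4$ and smooth branch curve, or a minimal conic bundle with general branch curve of degree $\ge12$. Then no normal projective variety over $\PP^2$ with the same generic fiber as $X$ has pseudo-effective anticanonical class.\qed
\end{cor}

It remains to treat the maps $\PP^2\dashrightarrow Z$ that do contract a curve. Multisections of degree $4$ need a separate estimate.

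\begin{lem}\label{four}
Let $X$ be a minimal conic bundle with $d\ge12$. Assume that every line meets $B$ in at least $d-2$ points, and that $X$ has no uniruled double section. Let $Z'\to\PP^2$ be a sequence of blow-ups. Let $A$ be a nef divisor on $Z'$ that is not proportional to $H$, and set $n=A\cdot H$. Then $K_{\tD}\cdot A>-6n$ for every multisection $D$ of degree $4$.
\end{lem}

\begin{proof}
On $\tD$ we have $H^2=4$ and $H\cdot A=4n>0$. Successively contract the $(-1)$-curves on which $H$ is trivial. We get $\tD\to D_0$ with $K_{\tD}=K_{D_0}+R$, where $R$ is effective and contains every contracted curve. Thus either $R\cdot A>0$, or $A$ is numerically a pull-back from $D_0$.

If $K_{D_0}+H$ is nef, then $K_{\tD}\cdot A\ge-4n$. Otherwise $K_{D_0}+H$ is negative on an extremal ray, which cannot be spanned by a $(-1)$-curve. This leaves two possibilities.

First, $D_0=\PP^2$ and $H$ is a conic. Then $R\cdot A>0$, since $A$ is not proportional to $H$. Hence $K_{\tD}\cdot A=-6n+R\cdot A>-6n$.

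Second, $D_0$ is a $\PP^1$-bundle over a curve $T$, and its fibers $\varphi$ map isomorphically to lines. Then
\[
K_{D_0}\equiv-2H+(2g(T)+2)\varphi .
\]
Suppose that the general such line avoids the points blown up in $Z'\to\PP^2$. Then $\varphi\cdot A=n$, so $A-nH$ is orthogonal to both $H$ and $\varphi$. If $A$ were a pull-back from $D_0$, this would give $A\equiv nH$. So $R\cdot A>0$, and $K_{\tD}\cdot A>-8n+2n=-6n$.

It remains to exclude that all these lines pass through one point $p$. In that case let $\CC(t)\subset\KK$ be the function field of the pencil of lines through $p$. Then $\CC(D)=\KK\cdot\CC(T)$ and $[\CC(T):\CC(t)]=4$. Let $L$ be the Galois closure of $\CC(T)/\CC(t)$.

We claim that $L\cap\CC(B)=\CC(t)$. In a subgroup of the symmetric group on $4$ letters, every maximal subgroup has index $\le4$. So if the claim fails, the projection from $p$ factors as $B\to B_1\to\PP^1$, where the second map has degree $2$, $3$ or $4$. The first map then has degree $\ge3$. A branch point of the second map gives a line that meets $B$ in at most $d-3$ points, contrary to our assumption.

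So $L$ and $\CC(B)$ are linearly disjoint over $\CC(t)$. The extension $\CC(D)/\KK$ is unramified along $B$, with residue field $\CC(B)\cdot\CC(T)$. This field contains $\CC(\tilde B)$, because $\alpha$ splits over $\CC(D)$. By Galois theory, $\CC(\tilde B)=\CC(B)\cdot\CC(T_1)$ for an intermediate double cover $T\to T_1\to\PP^1$.

The pull-back of $\alpha$ to $\KK\cdot\CC(T_1)$ therefore has no residue over the generic point of $B$. It has none at a divisor over a point of $B$ either. Indeed, near such a point $\alpha$ is the symbol $(\Phi,\text{unit})$ plus an unramified class, and the unit is constant on that divisor. Thus the pull-back is unramified. But $\KK\cdot\CC(T_1)$ is the function field of $T_1\times\PP^1$, which has trivial Brauer group. So $\alpha$ splits over this field, and $X$ has a uniruled double section. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}(2)]
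Suppose that $X$ is birational to a numerical Calabi--Yau pair, and that all of its double sections have Kodaira dimension $\ge1$. By Lemma~\ref{mmp} and Theorem~\ref{sark}, there is a Mori conic bundle $Y\to Z$ with the same generic fiber as $X$ and with $-K_Y$ pseudo-effective. By Lemma~\ref{same}, the map $\PP^2\dashrightarrow Z$ contracts a curve $C$.

Resolve this map by a sequence of blow-ups $Z'\to\PP^2$, with total exceptional divisors $E_j$. A very ample divisor $A$ on $Z$ pulls back to $nH-\sum n_jE_j$, with $n\ge1$ and $n_j\ge0$. It has degree $0$ on the strict transform of $C$, and the multiplicities of $C$ are at most $\deg C$. Hence $\sum n_j\ge n$. In particular, $A$ is not proportional to $H$.

The multiplicities of $B$ are at most $1$, and $B_Y$ contains the image of its strict transform $B_{Z'}$. Therefore
\[
(4K_Z+B_Y)\cdot A\ge(4K_{Z'}+B_{Z'})\cdot A\ge(d-12)n+3\textstyle\sum n_j\ge3n .
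\]
By \eqref{adj.1}, every multisection of $Y$ satisfies
\[
(4m-2)\,e\ge3(m-1)n+\tfrac1mK_{\tD}\cdot A .
\]
\begin{itemize}
\item If $m=1$, then a multiple of $K_{\tD}$ has a nonzero moving part. As $A$ is nef and big, $K_{\tD}\cdot A\ge1$. So $e\ge\frac12$.
\item If $m=2$, Lemma~\ref{four} gives $K_{\tD}\cdot A\ge1-6n$. So $e\ge\frac1{12}$.
\item If $m\ge3$, Lemma~\ref{K2H} gives $K_{\tD}\cdot A\ge-4mn$. So $e\ge\frac{3m-7}{4m-2}\ge\frac15$.
\end{itemize}
By Lemma~\ref{adj}, $-K_Y$ is not pseudo-effective. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{main2}]
The anticanonical class of $X_{k,2}$ has bidegree $(3-k,1)$, so it is effective for $k\le3$. In all other cases $d\ge12$, and every line meets $B$ in at least $d-2$ points by Lemma~\ref{hyp}. Theorems~\ref{crit}(2) and \ref{double} now show that $X$ is not birational to a numerical Calabi--Yau pair.
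\end{proof}

\end{document}
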